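\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathsf{k}}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\BL}{\mathbb L}
\newcommand{\BS}{\mathbb S}
\newcommand{\Bc}{\mathbb B_{\mathbb Q}(R)}
\newcommand{\Bp}{\mathbb B^{\mathrm{pure}}_{\mathbb Q}(R)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

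\title{Betti Cones over Varieties of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the coordinate ring of an arithmetically Cohen-Macaulay variety of codimension $c$ and degree between $c+2$ and $2c$, in characteristic zero. An example is any smooth curve of genus $g\geq 1$ embedded by a complete linear series of degree at least $2g+2$. We prove that the Betti table of every finitely generated graded $R$-module is a positive rational combination of Betti tables of Cohen-Macaulay modules with pure resolutions. We also determine the Betti cone explicitly, and find that it depends only on the Hilbert series of $R$. The same holds for Gorenstein rings with $h$-vector $(1,c,1)$, $c\geq 2$, in every dimension. The degree bound is sharp: for $D>c$ general points of $\BP^c$, all Betti tables decompose into pure ones if and only if $D\leq 2c$.
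\end{abstract}

\maketitle

\section{Introduction}

For a standard graded algebra $R$ over a field $\sk$, write $\Bc$ for the rational cone generated by the Betti tables of finitely generated graded $R$-modules, and $\Bp$ for the subcone generated by modules with pure resolutions. Over a polynomial ring the two cones agree. For Cohen-Macaulay modules this was conjectured by Boij and S\"oderberg \cite{BS08} and proved by Eisenbud and Schreyer \cite{ES09}, and the general case is in \cite{BS12}. Any other ring has infinite resolutions, and a basic problem is to decide when $\Bc=\Bp$ still holds.

Ananthnarayan and Kumar \cite{AK20} proved the equality for Cohen-Macaulay rings of minimal multiplicity and dimension at most one, extending \cite{BBEG12} and \cite{GS16}. For Artinian Gorenstein rings of socle degree two, see \cite{Gi13}, \cite{AIS08} and \cite{AGW16}. In higher dimension there are results for special classes of modules. Kummini and Sam \cite{KS15} treated Cohen-Macaulay modules over rational normal curves, and Iyengar, Ma and Walker \cite{IMW23} treated modules of finite projective dimension. Sam and VandeBogert \cite{SV24} constructed infinite pure resolutions over quadrics of odd rank.

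Work of Ananthnarayan, Javadekar and Kumar shows that the equality is very restrictive. A fibre product of depth one which satisfies it has dimension one and minimal multiplicity \cite{AJK24}. In embedding dimension at least two it forces $R$ to be Koszul, and in the presence of a linear pair of exact zerodivisors it forces the $h$-polynomial to have degree at most two \cite{AJK26}.

In this article we prove the equality for a large class of rings whose $h$-polynomial has degree two, with no restriction on the dimension. We work in characteristic zero. Our main result, Theorem \ref{thm:main}, says that $\Bc=\Bp$ for every arithmetically Cohen-Macaulay variety of codimension $c$ and degree between $c+2$ and $2c$, and for every Gorenstein ring with $h$-vector $(1,c,1)$, $c\ge2$. This covers all smooth curves of genus $g\geq1$ embedded by a complete linear series of degree at least $2g+2$, all del Pezzo varieties of degree at least four, and all complete intersections of two quadrics. The theorem also describes $\Bc$ by explicit determinants in the Hilbert function. For instance, the Betti cone of such a curve depends only on its genus and degree. The bound $2c$ cannot be raised, even among Koszul rings (Theorem \ref{thm:sharp}).

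The proof has three steps. We first show that the Koszul dual of $R$ satisfies a linear version of the normalized matching property of ranked posets. We then use this property to build exact functors from modules over a symmetric superalgebra to $R$-modules, and apply them to the complexes of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW11}. The idea of transporting these complexes to a singular ring, with ranks given by Jacobi-Trudi determinants, is due to \cite{SV24}, where it rests on Lie theory. Our rings need have no symmetry, and our functors come from generic double complexes. Finally, we adapt the pairing of \cite{ES09} and the greedy algorithm of \cite{BS08} to infinite tables. The algorithm produces some tables with irrational entries, which we remove by Galois conjugation.

Section 2 fixes notation and introduces the tables which span the cone. Section 3 establishes the normalized matching property for the rings above. In Section 4 we construct pure resolutions and the complexes dual to them. Section 5 contains the decomposition, a criterion for the cone to have the predicted form (Theorem \ref{thm:criterion}), and the main results.

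\section{Preliminaries}

This section contains the definitions and the results from the literature on which we rely.

\subsection*{Notation:} The field $\sk$ is algebraically closed of characteristic zero, and $\BN=\{0,1,2,\ldots\}$. Modules are graded and finitely generated. We write $H_M(z)$, $\Omega_i(M)$ and $\beta(M)=(\beta_{i,j}(M))$ for the Hilbert series, the $i^{th}$ syzygy module and the Betti table of $M$. A module is \emph{pure} if for each $i$ at most one $\beta_{i,j}(M)$ is nonzero.

\subsection{Tables}\label{sub:tables}
\begin{enumerate}[{\rm a)}]
\item \emph{Row $r$} of a real array $b=(b_{i,j})_{i\in\BN,j\in\BZ}$ is the sequence $(b_{i,i+r})_{i}$. A \emph{table} is an array with finitely many nonzero rows. Over a Koszul algebra every $\beta(M)$ is a table \cite{AE92}.

\item Put $K_b(z)=\sum(-1)^ib_{i,j}z^j$ and $H_b=K_bH_R$, so that $H_{\beta(M)}=H_M$. For a Laurent series $H$, the notation $\deg H\leq r$ means that $H$ has no terms of degree greater than $r$.

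\item The \emph{Herzog-K\"uhl table} of $\delta_0<\cdots<\delta_p$ has entries $\prod_{k\neq i}|\delta_k-\delta_i|^{-1}$ in the positions $(i,\delta_i)$, and has \emph{length} $p$. Up to a scalar it is the only table with this support such that $\sum(-1)^ib_{i,j}f(j)=0$ for all polynomials $f$ of degree less than $p$. If $R$ is Cohen-Macaulay and $p\leq\dim R$, a positive multiple of it is the Betti table of a Cohen-Macaulay $R$-module. This follows from \cite{ES09} by flat base change from a linear Noether normalization.
\end{enumerate}

\subsection{Koszul Duality}\label{sub:koszul}
We refer to \cite[Chapter 2]{PP05} for (a).
\begin{enumerate}[{\rm a)}]
\item Let $A$ be a Koszul algebra, not necessarily commutative, with quadratic dual $A^!$. Then $H_{A^!}(z)=1/H_A(-z)$. An $A$-module $M$ gives a complex of free $A^!$-modules
\[\BL(M):\ \cdots\to M_{r+1}^*\otimes A^!(-r-1)\to M_r^*\otimes A^!(-r)\to\cdots,\]
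whose homology in position $r$ and degree $j$ is dual to $\Tor^A_{j-r}(M,\sk)_j$.

\item Let $R$ be commutative and Koszul, and put $E=R^!$. The relations of $E$ are the symmetric tensors in $R_2^*\subset R_1^*\otimes R_1^*$. Hence reversal of words is an anti-automorphism of $E$, and left and right are interchangeable.

\item An $R$-module is \emph{short} if $M=M_0\oplus M_1$. Any linear map $R_1\otimes M_0\to M_1$ defines such a module. The complex $\BL(M)$ is then an arbitrary matrix $\phi:M_1^*\otimes E(-1)\to M_0^*\otimes E$ with entries in $E_1$. If $\phi_j$ is its component of degree $j$, then $\beta_{j,j}(M)=\dim\coker\phi_j$ and $\beta_{j-1,j}(M)=\dim\ker\phi_j$.
\end{enumerate}

\begin{rmk}\label{rmk:ncrank}
\cite[Theorem 1.4]{GGOW20} Let $X,Y$ be vector spaces of the same finite dimension, and let $\mathcal A\subset\Hom(X,Y)$ be a subspace with $\dim\mathcal A(U)\geq\dim U$ for all subspaces $U\subset X$. Then for some $n\geq1$, and hence for all its multiples, $\mathcal A\otimes\operatorname{End}(\sk^n)$ contains an isomorphism $X^n\to Y^n$. The statement passes from $\mathbb C$ to $\sk$ by the Lefschetz principle.
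\end{rmk}

\subsection{Degree Sequences and Schur Functors}\label{sub:schur}
\begin{enumerate}[{\rm a)}]
\item A \emph{degree sequence} is a sequence of integers $\delta=(\delta_0<\delta_1<\cdots)$ such that $\delta_i-i$ is eventually a constant $r=r(\delta)$. We always write
\[\lambda_i=i+r-\delta_i,\qquad \lambda^{(i)}=(\lambda_0+1,\ldots,\lambda_{i-1}+1,\lambda_{i+1},\lambda_{i+2},\ldots).\]
Thus $\lambda_i$ counts the integers greater than $\delta_i$ which are missing from $\delta$, and $\lambda^{(i)}$ is a partition.

\item For a table $b$, we write $b\preceq\delta$ if $b_{i,j}=0$ for $j>\delta_i$, and $b\succeq\delta$ if $b_{i,j}=0$ for $j<\delta_i$. If both hold, $b$ is \emph{supported on $\delta$}.

\item For a series $H=\sum_{n\ge0} h_nz^n$ with $h_0=1$ and a partition $\mu$, put $s_\mu[H]=\det(h_{\mu_a-a+b})_{a,b}$. Suppose $H=\prod_{a=1}^q(1+y_az)/\prod_{a=1}^p(1-x_az)$ with $x_a,y_a>0$. By \cite{BR87}, $s_\mu[H]$ is the character of the Schur functor $\BS_\mu(\sk^{p|q})$ evaluated at $(x,y)$. It is positive if $\mu$ has at most $p$ parts greater than $q$, and zero otherwise.
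\end{enumerate}

\begin{lemma}\label{lem:cramer}
Let $H$ be a power series with constant term one. The table $b$ supported on $\delta$ with $b_{i,\delta_i}=s_{\lambda^{(i)}}[H]$ satisfies $\deg(K_bH)\leq r$. If $b\neq0$, every table supported on $\delta$ with this property is a multiple of $b$.
\end{lemma}
\begin{proof}
For $n\gg0$, the coefficients of $z^{r+1},\ldots,z^{r+n}$ in $K_bH$ are $n$ linear forms in the $n+1$ unknowns $(-1)^ib_{i,\delta_i}$, $0\leq i\leq n$, with matrix $(h_{t-\delta_i})_{t,i}$. The minor obtained by deleting column $i$ is $s_{\lambda^{(i)}}[H]$. Apply Cramer's rule.
\end{proof}

\begin{rmk}\label{rmk:EFW}
\cite[Theorem 0.1]{EFW11} Let $B=\Sym(\sk^p)\otimes\bigwedge(\sk^q)$. For each degree sequence $\delta$ there is a $GL_p\times GL_q$-equivariant minimal free resolution over $B$ with terms $\BS_{\lambda^{(i)}}(\sk^{p|q})\otimes B(-\delta_i)$. We write $X^{p|q}_\delta$ for the module it resolves. By Lemma \ref{lem:cramer}, this module vanishes in degrees greater than $r$.
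\end{rmk}

\subsection{The Rings and the Predicted Cone}\label{sub:setup}
From here up to and including Theorem \ref{thm:criterion}, $R$ is a Cohen-Macaulay Koszul algebra with
\[H_R(z)=\frac{1+cz+gz^2}{(1-z)^d}=\frac{(1+\xi z)(1+\eta z)}{(1-z)^d},\qquad 1\leq g\leq c-1.\]
The numbers $\xi,\eta$ are real, and we order them so that $0<\eta\leq1\leq\xi$. If $g=c-1$, then $\eta=1$. Otherwise $\eta$ is an algebraic integer in $(0,1)$, so it is irrational and conjugate to $\xi$. We put $E=R^!$ and $e_j=\dim E_j$. Then
\begin{equation}\label{eq:e}
\sum_j e_jz^j=\frac{(1+z)^d}{(1-\xi z)(1-\eta z)},\qquad e_j^2-e_{j-1}e_{j+1}=s_{(j,j)}[H_E]>0,
\end{equation}
and the ratios $e_{j+1}/e_j$ decrease to $\xi$.

\begin{enumerate}[{\rm a)}]
\item A sequence $a=(a_i)$ is \emph{recurrent} if $a_{i+2}=ca_{i+1}-ga_i$ for $i\gg0$. In that case $x(a)=\xi^{-i}(a_{i+1}-\eta a_i)$ is independent of $i\gg0$. Solving the recurrence shows that $x(a)\geq0$ if $a$ is non-negative, and that $a_i/a'_i\to x(a)/x(a')$ if $a'$ is recurrent with $x(a')\neq0$. For a table $b$, we write $x_r(b)$ for the value of $x$ on row $r$.

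\item A degree sequence $\delta$ is \emph{admissible} if $\lambda_d\leq1$. We then define two tables $\pi_\delta^0,\pi_\delta^1$ supported on $\delta$ by
\[(\pi^0_\delta)_{i,\delta_i}=s_{\lambda^{(i)}}[H_R],\qquad (\pi^1_\delta)_{i,\delta_i}=s_{\lambda^{(i)}}[H'],\qquad\text{where } H'=\frac{1+\eta z}{(1-z)^d}.\]
For $\kappa\in\{0,1\}$, let $V^\kappa_\delta$ be the space of tables $b$ supported on $\delta$ with $\deg H_b\leq r+\kappa$.

\item Let $\mathcal P$ be the real cone spanned by the tables $\pi_\delta^0,\pi_\delta^1$ for admissible $\delta$, and the Herzog-K\"uhl tables of length less than $d$. It depends only on $H_R$.
\end{enumerate}

\begin{example}
For an elliptic quartic in $\BP^3$ we have $c=d=2$ and $g=\xi=\eta=1$. If $\delta=(0,1,3,4,5,\ldots)$, the entries of $\pi^0_\delta$ are $4,8,16,32,48,\ldots$ and those of $\pi^1_\delta$ are $3,5,4,4,4,\ldots$.
\end{example}

\begin{lemma}\label{lem:tables}
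Let $\delta$ be admissible.
\begin{enumerate}[{\rm a)}]
\item The entries of $\pi^0_\delta$ along $\delta$ are positive. The same holds for $\pi^1_\delta$ if $\lambda_d=0$. If $\lambda_d=1$, then $\pi_\delta^1$ is a positive multiple of the Herzog-K\"uhl table of $(\delta_0,\ldots,\delta_d)$.
\item Both tables have recurrent rows, with $x_r(\pi^0_\delta)>0$ and $x_r(\pi_\delta^1)=0$.
\item $V_\delta^0$ has basis $\pi^0_\delta$, and $V^1_\delta$ has basis $\pi^0_\delta,\pi^1_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K^\kappa=K_{\pi^\kappa_\delta}$. By Lemma \ref{lem:cramer}, $K^0H_R$ and $K^1H'$ are Laurent polynomials of degree at most $r$.

a) The $(d+1)^{st}$ part of $\lambda^{(i)}$ is $\lambda_{d+1}$ for $i\leq d$, and $\lambda_d+1$ for $i>d$. So \ref{sub:schur}(c) tells us which entries are positive. If $\lambda_d=1$, then $K^1$ is a Laurent polynomial divisible by $(1-z)^d$, which gives the last claim.

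b) The series $(1+cz+gz^2)K^0$ and $(1+\eta z)K^1$ are Laurent polynomials. This proves everything except $x_r(\pi_\delta^0)\neq0$. If $x_r(\pi_\delta^0)=0$, then $(1+\eta z)K^0$ is a Laurent polynomial. So $K^0H'=K^0H_R/(1+\xi z)$ has no pole at $-1/\xi$, and has degree at most $r-1$. For $n\gg0$, the vanishing of its coefficients of $z^r,\ldots,z^{r+n}$ is a square linear system in the first $n+1$ entries of $\pi_\delta^0$. Its determinant is $\pm s_{(\lambda_0,\lambda_1,\ldots)}[H']\neq0$, contradicting (a).

c) The first claim is Lemma \ref{lem:cramer}, and it gives $\dim V^1_\delta\leq2$. Both tables lie in $V_\delta^1$, and they are independent by (a) and (b).
\end{proof}

\section{The Normalized Matching Property}

In this section we introduce the condition which controls the Betti cone. We show that it lifts from hyperplane sections, and then verify it for Gorenstein rings and for points.

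\begin{defn}
The ring $R$ has the \emph{normalized matching property} if
\[\dim(UE_1)/e_{j+1}\ \geq\ \dim(U)/e_j\qquad\text{for all $j\ge0$ and all subspaces } U\subset E_j.\]
We say that $R$ satisfies \emph{condition} (C) if either $g<c-1$, or some $R$-module has a linear resolution whose Betti numbers are eventually constant and nonzero.
\end{defn}

\begin{lemma}\label{lem:section}
Let $l\in R_1$ be a nonzerodivisor, $\bar R=R/\langle l\rangle$ and $\bar E=\bar R^!$.
\begin{enumerate}[{\rm a)}]
\item If $\zeta\in E_1=R_1^*$ and $\zeta(l)=1$, then $E=\bar E\oplus\zeta\bar E$ is a free $\bar E$-module.
\item If $\bar R$ has the normalized matching property, then so does $R$. The same holds for condition {\rm (C)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $R$ is Koszul if and only if $\bar R$ is \cite{BF85}.

a) Since $l$ is regular, every $f\in R_1^*$ has the form $Q(l,-)$ for some symmetric form $Q\in R_2^*$. Hence $\zeta^2$ and the elements $\zeta f+f\zeta$, $f\in\bar E_1$, lie in the image of $\bar E$. It follows that $u\zeta\equiv\pm\zeta u$ modulo this image for homogeneous $u\in\bar E$, and that $E=\bar E+\zeta\bar E$. Now use $H_E=(1+z)H_{\bar E}$.

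b) Put $\bar e_j=\dim\bar E_j$ and $w_j=\bar e_{j-1}/e_j$. By \eqref{eq:e} for $\bar R$, we have $w_j\leq w_{j+1}$. Let $U\subset E_j$ with $j\geq1$. Let $U'=U\cap\bar E_j$, and let $U''$ be the image of $U$ in $E_j/\bar E_j\simeq\bar E_{j-1}$. Put $u'=\dim U'/\bar e_j$ and $u''=\dim U''/\bar e_{j-1}$. The space $UE_1$ contains $U'\bar E_1$, and its image in $E_{j+1}/\bar E_{j+1}\simeq\bar E_j$ contains both $U'$ and $U''\bar E_1$. Therefore
\[\dim(UE_1)/e_{j+1}\geq u'+w_{j+1}\max(0,u''-u')\geq u'+w_j(u''-u')=\dim(U)/e_j.\]
For an $\bar R$-module $M$, the complex $\BL(M)$ over $E$ is obtained from the one over $\bar E$ by extending scalars. By (a), this multiplies the generating series of each row of $\beta(M)$ by $1+z$. So (C) lifts as well.
\end{proof}

\begin{prop}\label{prop:gor}
If $R$ is Gorenstein, then it has the normalized matching property and satisfies {\rm (C)}.
\end{prop}
\begin{proof}
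By Lemma \ref{lem:section} we may assume that $d=0$. Then $g=1$, the algebra $E$ has the single relation $\sum_a\zeta_a^2$ in a suitable basis of $E_1$, and
\[0\to E_{j-1}\to E_j\otimes E_1\to E_{j+1}\to0\]
is exact, where the first map is $w\mapsto\sum_aw\zeta_a\otimes\zeta_a$. For $U\subset E_j$, the kernel of $U\otimes E_1\to E_{j+1}$ is therefore isomorphic to $\{w\in E_{j-1}\mid wE_1\subset U\}$. By induction on $j$, its dimension is at most $(e_{j-1}/e_j)\dim U$. So $\dim UE_1\geq(c-e_{j-1}/e_j)\dim U=(e_{j+1}/e_j)\dim U$.

If $g=c-1$, then $R\simeq\sk[X,Y]/\langle X^2,Y^2\rangle$, and $R/\langle X\rangle$ gives (C).
\end{proof}

For the rest of this section, $R$ is the coordinate ring of $D$ points in linearly general position in $\BP^c$, where $c+2\leq D\leq2c$. The points impose independent conditions on quadrics, and $R$ is Koszul by Kempf's theorem \cite{Ke92}. So we are in the setting of \ref{sub:setup}, with $d=1$ and $g=D-c-1$. Evaluation at the points embeds each $R_n$ in $\sk^D$. Let $\gamma_1,\ldots,\gamma_D$ be the images of the standard basis in the $g$-dimensional space $N=\sk^D/R_1$. Any $g$ of them are independent, since no nonzero linear form vanishes at $c+1$ of the points.

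\begin{lemma}\label{lem:key}
Let $Z_1,\ldots,Z_D$ be subspaces of a finite-dimensional space $W$, and let $\mu\geq D-2$. Suppose that $\sum_p\dim(U\cap Z_p)\leq\mu\dim U$ for all subspaces $U\subset W$. Then the kernel of the map $\bigoplus_pZ_p\to W\otimes N$, $(w_p)\mapsto\sum_p w_p\otimes\gamma_p$, has dimension at most $(1-g/\mu)\sum_p\dim Z_p$.
\end{lemma}
\begin{proof}
For a space $Y$ with subspaces $Y_1,\ldots,Y_D$, put
\[\mathcal H(Y)=\{\varphi:N\to Y\mid\varphi(\gamma_p)\in Y_p\text{ for all }p\},\qquad \psi(Y)=g\dim Y-\dim\mathcal H(Y)-\frac g\mu\sum_p\dim(Y/Y_p).\]
For $Y=W^*$ and $Y_p=Z_p^\perp$, the space $\mathcal H(Y)$ is dual to the cokernel of the given map. So we must show that $\psi(Y)\geq0$. Give a subspace $I\subset Y$ the subspaces $I_p=I\cap Y_p$, and give $Y/I$ the images of the $Y_p$. Since $\mathcal H$ is left exact, $\psi(Y)\geq\psi(I)+\psi(Y/I)$. The hypothesis says that $\sum_p\dim(Y'/Y'_p)\leq\mu\dim Y'$ for every quotient $Y'$ of $Y$, so it passes to quotients. It also gives $\psi(Y)\geq0$ when $\mathcal H(Y)=0$.

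Otherwise, let $I$ be the image of a nonzero element of $\mathcal H(Y)$ of least rank $t$. By induction on $\dim Y$, it suffices to show that $\psi(I)\geq0$. Let $h=\dim\mathcal H(I)\geq1$. Every nonzero element of $\mathcal H(I)$ maps onto $I$. The non-surjective maps have codimension $g-t+1$ in $\Hom(N,I)$, so $h\leq g-t+1$.

Number the points so that $\dim I_p$ is weakly increasing. A surjection $N\to I$ cannot kill $g-t+1$ of the $\gamma_p$, so $\mathcal H(I)$ embeds in $I_1\oplus\cdots\oplus I_{g-t+1}$. In particular the other $c+t$ spaces $I_p$ are nonzero, and $\sum_p\dim I_p\geq h+c+t$. Using $\mu\geq D-2=c+g-1$, we get
\[(D-2)\psi(I)\geq(D-2)(gt-h)-g(Dt-h-c-t)=g(c-t)-(c-1)h\geq(t-1)(c-1-g)\geq0.\qedhere\]
\end{proof}

The induction in the next proof is modelled on Butler's theorem \cite{Bu94} that taking kernel bundles on a curve preserves semistability in large slope.

\begin{prop}\label{prop:points}
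The coordinate ring of $D$ points in linearly general position in $\BP^c$, where $c+2\leq D\leq 2c$, has the normalized matching property and satisfies {\rm (C)}.
\end{prop}
\begin{proof}
The minimal resolution of $\sk$ has terms $W_j\otimes R(-j)$, where $W_j=E_j^*$. Evaluating it at the $p^{th}$ point gives an exact complex with maps $\partial_p:W_j\to W_{j-1}$. Let $K^j_p\subset W_j$ be the kernel of $\partial_p$. Its dimension is the coefficient $\bar e_j$ of $z^j$ in $1/(1-cz+gz^2)$. Since $W_{j+1}$ is the kernel of $W_j\otimes R_1\to W_{j-1}\otimes R_2$, we have
\begin{equation}\label{eq:W}
W_{j+1}=\Big\{(w_p)\in\bigoplus_pK_p^j\ \Big|\ \sum_pw_p\otimes\gamma_p=0\Big\},
\end{equation}
and $\partial_p:W_{j+1}\to W_j$ is the $p^{th}$ projection. Put $\mu_j=D\bar e_j/e_j$. From $D\bar e_j=e_{j+1}+ge_j$ we get $\mu_j=g+e_{j+1}/e_j\geq g+\xi\geq D-2$. We claim that
\begin{equation}\label{eq:ss}
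\sum_p\dim(U\cap K^j_p)\leq\mu_j\dim U\qquad\text{for all }U\subset W_j.
\end{equation}
This is clear for $j=0$. Assume it for $j$, and let $U\subset W_{j+1}$. Lemma \ref{lem:key} with $Z_p=\partial_pU$, together with \eqref{eq:W}, gives $\sum_p\dim\partial_pU\geq(D\bar e_j/e_{j+1})\dim U$. Hence
\[\sum_p\dim(U\cap K_p^{j+1})\leq D(1-\bar e_j/e_{j+1})\dim U=\mu_{j+1}\dim U,\]
which proves \eqref{eq:ss}.

Now let $V\subset E_j$ have annihilator $U\subset W_j$. The annihilator of $VE_1$ is $W_{j+1}\cap(U\otimes R_1)$. By Lemma \ref{lem:key} with $Z_p=U\cap K^j_p$, and \eqref{eq:ss}, its dimension is at most $(\mu_j-g)\dim U=(e_{j+1}/e_j)\dim U$. This is the normalized matching property.

If $g=c-1$, split the $2c$ points into two sets of size $c$, spanning hyperplanes $l=0$ and $l'=0$. The ideals of the two sets in $R$ are $\langle l\rangle=0:l'$ and $\langle l'\rangle=0:l$. So $R/\langle l\rangle$ has a linear resolution with all Betti numbers equal to one.
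\end{proof}

\section{Pure Resolutions}

Throughout this section, $R$ has the normalized matching property and satisfies (C). We first study short modules and the tails of resolutions. We then construct the transfer functors, and use them in Theorem \ref{thm:pure} and Proposition \ref{prop:supernatural}.

\begin{lemma}\label{lem:generic}
Let $j\geq1$, and let $A_v,A'_v$ be vector spaces indexed by a finite poset, of total dimensions $a,a'>0$ with $a'e_{j-1}=ae_j$. Suppose that there is a random pair $v'\leq v$ in which $v$ has law $\dim A_v/a$ and $v'$ has law $\dim A'_{v'}/a'$. Multiply all dimensions by a sufficiently divisible integer, and choose general maps $R_1\otimes A_v\to A'_{v'}$ for $v'\leq v$. Then $\phi_j$ is bijective for the resulting short module with $M_0=\bigoplus A_v$ and $M_1=\bigoplus A'_v$. Moreover, $M$ is pure, with syzygies in degrees $0,1,\ldots,j-1,j+1,j+2,\ldots$.
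\end{lemma}
\begin{proof}
The possible maps $\phi_j$ form a linear space $\mathcal A$ of maps from $X=\bigoplus(A'_{v'})^*\otimes E_{j-1}$ to $Y=\bigoplus A_v^*\otimes E_j$. Given $U\subset X$, let $U_{v'}\subset E_{j-1}$ be the smallest subspaces with $U\subset\bigoplus(A'_{v'})^*\otimes U_{v'}$. Then $\mathcal A(U)=\bigoplus_vA_v^*\otimes\sum_{v'\leq v}E_1U_{v'}$. Taking expectations over the random pair gives
\[\frac{\dim\mathcal A(U)}{\dim Y}\geq\mathbb E\Big[\frac{\dim E_1U_{v'}}{e_j}\Big]\geq\mathbb E\Big[\frac{\dim U_{v'}}{e_{j-1}}\Big]\geq\frac{\dim U}{\dim X}.\]
The first claim follows from Remark \ref{rmk:ncrank}, since bijectivity is an open condition. As $\coker\phi$ is generated in degree zero, $\phi_t$ is onto for $t\geq j$. As $uE_1\neq0$ for $0\neq u\in E$, the map $\phi_t$ is injective for $t\leq j$. By \eqref{eq:e} it is not bijective for $t\neq j$. Now apply \ref{sub:koszul}(c).
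\end{proof}

For points and varieties, Poincar\'e series are already known to be rational \cite[Section 5]{CINR15}. We need the following more precise statement.

\begin{prop}\label{prop:tails}\hfill
\begin{enumerate}[{\rm a)}]
\item Every row of the Betti table of an $R$-module is recurrent.
\item If $g<c-1$, there are modules $Y_n$ generated in degree zero with linear resolutions, and numbers $\alpha_n>0$, such that $\lim_n\beta_{i,i}(Y_n)/\alpha_n=\eta^i$ for each $i\geq d$.
\end{enumerate}
\end{prop}
\begin{proof}
a) For a right $E$-module $L$, put $y_j(L)=\dim L_j-\xi\dim L_{j-1}$. By \eqref{eq:e}, $y_j(E)=\eta^{j-d}(1+\eta)^d$ for $j\geq d$. The normalized matching property gives $y_j(I)\geq0$ for every graded right ideal $I$. Filtering by cyclic modules, we see that $\eta^{-j}y_j(L)$ is bounded above for every finitely generated $L$.

Let $\bar E$ be the Koszul dual of an Artinian reduction of $R$. It has global dimension two, and $E$ is free of finite rank over it by Lemma \ref{lem:section}. Let $K$ and $L$ be the kernel and cokernel of a map of free $E$-modules of finite rank. Then $K$ is free over $\bar E$, say with $n_j$ generators of degree $j$. Comparing Hilbert series gives $y_j(L)-\eta y_{j-1}(L)=n_j$ for $j\gg0$. Hence $\sum_jn_j\eta^{-j}<\infty$. Since $\eta\leq1$, the module $K$ is finitely generated. Thus $E$ is graded coherent, and $p_L(z)=(1-cz+gz^2)H_L(z)$ is a Laurent polynomial for every finitely presented $L$. Apply this to the homology modules of $\BL(M)$.

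b) The integer $\chi(L)=p_L(1)$ is additive on finitely presented modules. A nonzero finitely generated right ideal $I$ has $\chi(I)=(1-\eta)\sum_jy_j(I)>0$. Hence $\chi\geq0$ on finitely generated submodules of free modules.

Lemma \ref{lem:generic}, for a poset with one element, gives a matrix $\phi:E(-1)^{a'}\to E^a$ with $\phi_n$ bijective and $a'/a=e_n/e_{n-1}$. Let $K$ and $L$ be its kernel and cokernel. If $K\neq0$, delete a column of $\phi$ whose coordinate does not vanish on $K$. The new kernel is the kernel of a nonzero map $K\to E(-1)$, so $\chi(K)$ drops by at least one. After at most $\chi(K)$ deletions we reach an injective matrix, with $a''$ columns. It defines a short module $Y_n$ with a linear resolution and $\beta_{i,i}(Y_n)=ae_i-a''e_{i-1}$.

The module $L$ has finite length, so
\[\frac{\chi(K)}a=2^d\Big(\frac{a'}a-1\Big)-(\xi-1)(1-\eta)\frac{\dim L}a,\qquad \frac{\dim L}a=\sum_{j=0}^n\Big(e_j-\frac{a'}ae_{j-1}\Big).\]
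Let $n\to\infty$. Then $a'/a\to\xi$. The terms of the last sum are non-negative, so its lower limit is at least $\sum_jy_j(E)=2^d/(1-\eta)$. Hence $\chi(K)/a\to0$ and $a''/a\to\xi$. Therefore $\beta_{i,i}(Y_n)/a\to y_i(E)$, which proves (b).
\end{proof}

Let $m\in\{1,2\}$. For $u\in\BZ^m$, let $|u|$ be the sum of the coordinates of $u$. We order $\BZ^m$ coordinatewise, and write $\mathbf e_a$ for the standard basis vectors and $\mathbf 1$ for their sum.

\begin{defn}
A \emph{grid} over $\Sigma\subset\BZ^m$ consists of free $R$-modules $G_u$, $u\in\BZ^m$, generated in degree $|u|$, and maps $\partial_a:G_u\to G_{u-\mathbf e_a}$ with $\partial_a\partial_b+\partial_b\partial_a=0$ for all $a,b$, subject to the following condition. For $u\in\Sigma$, the complex
\begin{equation}\label{eq:grid}
G_u\to\bigoplus_aG_{u-\mathbf e_a}\to\bigoplus_{a\leq b}G_{u-\mathbf e_a-\mathbf e_b}
\end{equation}
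with differential $\sum_a\partial_a$ is exact in the middle, the cokernel on the right is maximal Cohen-Macaulay, and the kernel $Z_u$ on the left is generated in degree $|u|+m$.
\end{defn}

For $m=1$, a linear resolution of a module generated in degree zero is a grid over $\{u\mid u\geq d+2\}$. The case $m=2$ is the main construction of this article.

\begin{prop}\label{prop:grid}
Let $\Sigma\subset\BZ^2$ be finite, with $|u|\geq d+3$ for $u\in\Sigma$. Then there is a grid over $\Sigma$ with $Z_u\neq0$ for all $u\in\Sigma$.
\end{prop}
\begin{proof}
We construct a nested family of pure short modules, and read off the grid from their linear strands. Fix an upper bound $u^*$ for $\Sigma$. Put $\omega(v)=\xi^{-v_1}\eta^{-v_2}+\eta^{-v_1}\xi^{-v_2}$, a positive rational number. For $v\leq u^*$ and a sufficiently divisible $q$, take vector spaces with
\[\dim A_v=q\,\omega(v)\binom d{|v|-1},\qquad\dim A'_v=q\,\omega(v)\binom d{|v|},\]
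and let $A_v=A_v'=0$ for other $v$. Only finitely many of these spaces are nonzero. Choose general maps $R_1\otimes A_v\to A'_{v'}$ for $v'\leq v$. For $u\in\BZ^2$, let $M(u)$ be the short module with $M(u)_0=\bigoplus_{v\leq u}A_v$ and $M(u)_1=\bigoplus_{v\leq u}A'_v$. It is a submodule of $M(u')$ when $u\leq u'$.

{\it Claim:} If $u\leq u^*$ and $j=|u|\geq1$, then Lemma \ref{lem:generic} applies to $M(u)$ and $j$.

By \eqref{eq:e}, $\dim M(u)_0=q\omega(u)e_{j-1}$ and $\dim M(u)_1=q\omega(u)e_j$. Each of the two laws in the lemma is a mixture of the laws defined by the two summands of $\omega$, and the mixing weights agree. So it suffices to treat the first summand. Let $P_j$ be the law on triples $p\in\BN^3$ with sum $j$ which is proportional to $\xi^{p_1}\eta^{p_2}\binom d{p_3}$. Then $u-v$ and $u-v'$ must have the laws of $(p_1,p_2)$ under $P_{j-1}$ and $P_j$ respectively. It is thus enough to couple $p\sim P_{j-1}$ and $p'\sim P_j$ so that $p\leq p'$.

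This is a case of Efron's monotonicity theorem \cite{Ef65}, and we recall the argument. Let $X_j$ have law proportional to $f(i)f'(j-i)$, where $f,f'$ are log-concave sequences without internal zeros. Monotonicity of likelihood ratios gives $X_{j-1}\leq X_j\leq X_{j-1}+1$ stochastically, and the coupling by quantiles realizes both inequalities. Apply this first to $p_1+p_2$, and then to $p_1$ given $p_1+p_2$. This proves the claim.

The claim concerns finitely many $u$, so one general choice works for all of them. Put
\[N_t(u)=\Tor^R_t(M(u),\sk)_t=\ker\big(M(u)_0\otimes E_t^*\to M(u)_1\otimes E_{t-1}^*\big).\]
The inclusions make $\bigoplus_uM(u)_0$ and $\bigoplus_uM(u)_1$ into free $\BZ^2$-graded modules over a polynomial ring in two variables. Hence $\bigoplus_uN_t(u)$, being a second syzygy, is also free. Its number of generators of degree $u$ is
\[\dim N_t(u)-\dim N_t(u-\mathbf e_1)-\dim N_t(u-\mathbf e_2)+\dim N_t(u-\mathbf 1).\]
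Let $t\geq d$ and $u\leq u^*$. By the claim, $N_t(u)=0$ for $|u|\leq t$, and $\dim N_t(u)=e_t\dim M(u)_0-e_{t-1}\dim M(u)_1$ for $|u|\geq t$. If $|u|\geq t+2$, the number of generators is therefore $e_t\dim A_u-e_{t-1}\dim A'_u=0$. We conclude that
\begin{equation}\label{eq:split}
N_t(u)=\bigoplus_{v\leq u,\ |v|=t+1}N_t(v).
\end{equation}

Put $G_u=N_{|u|-1}(u)\otimes R(-|u|)$ if $u\leq u^*$ and $|u|\geq d+1$, and $G_u=0$ otherwise. The linear strand of the minimal resolution of $M(u)$ has terms $N_t(u)\otimes R(-t)$, and is functorial in $M(u)$. By \eqref{eq:split}, its differential gives maps $(\partial_1,\partial_2):G_u\to G_{u-\mathbf e_1}\oplus G_{u-\mathbf e_2}$ for $|u|\geq d+2$. The identity $(\partial_1+\partial_2)^2=0$ gives the required relations.

Finally, let $u\in\Sigma$ and $j=|u|$, and let $F$ be the minimal resolution of $M(u)$. It is linear up to $F_{j-1}$, so \eqref{eq:grid} is $F_{j-1}\to F_{j-2}\to F_{j-3}$ twisted by $-1$. Up to this twist, its cokernel is the maximal Cohen-Macaulay module $\Omega_{j-3}(M(u))$. Its kernel is $\Omega_j(M(u))(-1)$, which is nonzero and generated in degree $j+2$.
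\end{proof}

Fix a linear Noether normalization $S\subset R$, and let $B_m=S\otimes\bigwedge(\varepsilon_1,\ldots,\varepsilon_m)$, with all variables of degree one. Give $S$ \emph{weight} $0$ and $\varepsilon_a$ weight $\mathbf e_a$. A \emph{weighted module} is a graded $B_m$-module with a compatible decomposition $X=\bigoplus_{v\in\BZ^m}X_v$. It has finitely many weights, and we may translate all of them by a fixed vector.

\begin{prop}\label{prop:transfer}
A grid over $\Sigma\subset\BZ^m$ defines an exact functor $\Phi$ from weighted $B_m$-modules with weights in $\Sigma$ to $R$-modules, with the following properties.
\begin{enumerate}[{\rm a)}]
\item If $X$ is free on one generator of degree $t$ and weight $v$, then $\Phi(X)\simeq R(-t)^{\rank G_{v+\mathbf 1}}$.
\item $H_{\Phi(X)}=\sum_vq_vH_{X_v}$, where $q_v\in\BN[z]$ has degree at most $2-m$, and $q_v\neq0$ if $Z_v\neq0$.
\end{enumerate}
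\end{prop}
\begin{proof}
For $w\in\BZ^m$, put $T_w=\bigoplus_vG_{v+w}\otimes_SX_v(|v|+m)$. Define $D_a:T_w\to T_{w-\mathbf e_a}$ by
\[D_a(y\otimes x)=\partial_ay\otimes x+(-1)^{|u|}y\otimes\varepsilon_ax\qquad\text{for }y\in G_u.\]
These are $R$-linear maps of degree zero with $D_aD_b+D_bD_a=0$. So we get a complex
\[T(X):\ T_0\to\bigoplus_aT_{-\mathbf e_a}\to\bigoplus_{a\leq b}T_{-\mathbf e_a-\mathbf e_b}.\]
Let $\Phi(X)$ be the kernel of the first map. Since each $G_u$ is free over $S$, the functor $T$ is exact.

For $u\in\Sigma$, the cokernel of \eqref{eq:grid} is free over $S$, so that complex is split over $S$. Hence $Z_u$ is an $S$-summand of $G_u$, and has an $S$-basis in degrees between $|u|+m$ and $|u|+2$. If $X$ has a single weight $v$, then $T(X)$ is a twist of the tensor product of \eqref{eq:grid} with $X$. It is therefore exact in the middle, with kernel $Z_v\otimes_SX(|v|+m)$. Any $X$ has a finite filtration whose factors have a single weight. So $T(X)$ is always exact in the middle. The exactness of $\Phi$ and (b) follow from the long exact sequence of cohomology.

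If $X$ is free on $x$, then $\bigoplus_wT_w$ is the direct sum of the modules $\big(\prod_{a\in J}D_a\big)(G_u\otimes x)\simeq G_u\otimes x$, over all $u$ and all $J\subset\{1,\ldots,m\}$. This follows by triangularity with respect to the degree in the $\varepsilon_a$. So $\Phi(X)=D_1\cdots D_m(G_{v+\mathbf 1}\otimes x)$, which gives (a).
\end{proof}

\begin{thm}\label{thm:pure}
Let $\delta$ be admissible.
\begin{enumerate}[{\rm a)}]
\item A positive multiple of $\pi_\delta^0$ is the Betti table of a module of finite length.
\item The table $\pi^1_\delta$ is a limit in $V^1_\delta$ of positive multiples of Betti tables of modules of finite length. If $g=c-1$, it is itself such a multiple.
\end{enumerate}
\end{thm}
\begin{proof}
a) Choose $n\geq1$ with $\lambda_n=0$. By equivariance, the resolution $F$ of $X=X_\delta^{d|2}\neq0$ is a complex of weighted $B_2$-modules. Translate the weights and use Proposition \ref{prop:grid} to get a functor $\Phi$ defined on $F_0,\ldots,F_n$. The module $M=\Phi(X)$ is nonzero and vanishes in degrees greater than $r$. Exactness shows that $\Tor_i^R(M,\sk)$ lies in degree $\delta_i$ for $i\leq n$. For $i>n$ it lies in degrees at least $i+r$ by minimality, and at most $i+r$ by \ref{sub:koszul}(a). Thus $\beta(M)\in V_\delta^0$.

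b) Let $Y$ be generated in degree zero with a linear resolution, and let $\Phi$ be the functor given by this resolution. Translate the weights of the resolution of $X=X^{d|1}_\delta$ by a fixed large $u_0$. Let $m_{i,v}$ be the multiplicity of the weight $v$ in $\BS_{\lambda^{(i)}}(\sk^{d|1})$. By Proposition \ref{prop:transfer}, $\beta(\Phi(X))$ lies in $V^1_\delta$, and its $i^{th}$ entry is $\sum_vm_{i,v}\rank G_{v+u_0+1}$. On the other hand, $\sum_vm_{i,v}\eta^v=s_{\lambda^{(i)}}[H']$. So it suffices to take for $Y$ the modules of Proposition \ref{prop:tails}(b) if $g<c-1$, and the module given by (C) if $g=c-1$.
\end{proof}

The next complexes take the place of the supernatural bundles of \cite{ES09}.

\begin{prop}\label{prop:supernatural}
Let $J\subset\BN$ be finite. There is a complex $C$ with terms $C_a=R(-a)^{n_a}$, $0\leq a\leq|J|$, whose strand of degree $t\in\BN$ has the following properties.
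\begin{enumerate}[{\rm a)}]
\item If $t\in J$, it is exact. If $t\notin J$, its homology is concentrated in position $\#\{s\in J\mid s<t\}$.
\item Let $t\notin J$ and $J'=J\cup\{t\}$. The homology is nonzero if at most $d$ elements of $J'$ are preceded by three or more elements of $\BN\setminus J'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\delta$ list $\BN\setminus J$ in increasing order, so that $r=|J|$. The module $L=X^{2|d}_\delta$ lives in degrees between $0$ and $|J|$, and is graded by the weights of the torus of $GL_2$. The algebra $B_2^!$ differs from $\Sym(\sk^2)\otimes\bigwedge(\sk^d)$ only in that the two sets of variables anticommute. Multiply the action of the exterior variables on the weight $v$ part by $(-1)^{|v|}$. This turns $L$ and its resolution into a $B_2^!$-module and its resolution.

Now $\BL(L)$ is a finite complex of weighted free $B_2$-modules. By \ref{sub:koszul}(a), its homology consists of the spaces $\BS_{\lambda^{(i)}}(\sk^{2|d})^*$, placed in degree $t=\delta_i$ and position $\delta_i-i$. This is (a). The parts of $\lambda^{(i)}$ are the numbers $\#\{s\in J'\mid s>f\}$ for $f\in\BN\setminus J'$. The hypothesis of (b) says that the third part is at most $d$, so (b) holds by \ref{sub:schur}(c). Finally, put $C=\Phi(\BL(L))$ for a grid as in Proposition \ref{prop:grid}. By Proposition \ref{prop:transfer}, $C$ has homology in exactly the same positions and degrees as $\BL(L)$.
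\end{proof}

\section{Betti Cones over Varieties of Small Degree}

We now derive inequalities for Betti tables, use them to run a greedy algorithm, and deduce the main results. Up to Proposition \ref{prop:rational}, $R$ has the normalized matching property and satisfies (C). Let $\mathcal C$ be the real cone spanned by $\mathcal P$ and all Betti tables. Its elements are non-negative, and have recurrent rows by Proposition \ref{prop:tails}. The first proof follows the positivity argument of Eisenbud and Schreyer \cite{ES09}.

\begin{prop}\label{prop:ineq}
Let $\delta$ be a degree sequence with $\delta_{\tau+1}=\delta_\tau+1$, and suppose that $\lambda^{(\tau)}$ has at most $d$ parts greater than two. There is a function $f(j)=\sum_{t>r}\alpha_t\dim R_{t-j}$, given by a finite sum, such that:
\begin{enumerate}[{\rm a)}]
\item $f(\delta_i)=0$ for $i\neq\tau,\tau+1$, while $(-1)^\tau f(\delta_\tau)\geq0$ and $(-1)^\tau f(\delta_{\tau+1})>0$.
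\item The functional $\ell(b)=\sum_i\sum_{j\leq\delta_i}(-1)^ib_{i,j}f(j)$ is non-negative on $\mathcal C$.
\item $\ell(b)=0$ whenever $b\preceq\delta$ and $\deg H_b\leq r$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $n>\tau$ with $\lambda_n=0$, and put $T=\delta_n=n+r$. Let $C$ be the complex of Proposition \ref{prop:supernatural} for $J=\{T-\delta_i\mid i\leq n,\ i\neq\tau,\tau+1\}$, a set of size $n-1$. Define
\[f(j)=\sum_{a=0}^{n-1}(-1)^{n-1-a}n_a\dim R_{T-a-j},\qquad\nu(j)=\#\{i\neq\tau,\tau+1\mid\delta_i\leq j\}.\]
Then $f$ has the stated form, and (c) holds because $\ell(b)$ is a combination of coefficients of $H_b$ in degrees greater than $r$. The strand of $C$ of degree $T-j$ has homology only in position $n-1-\nu(j)$, of dimension $(-1)^{\nu(j)}f(j)$. For $j=\delta_{\tau+1}$, the numbers of elements of $\BN\setminus J'$ which precede the various elements of $J'$ are the parts of $\lambda^{(\tau)}$. So this homology is nonzero, and (a) follows.

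By Theorem \ref{thm:pure} and \ref{sub:tables}(c), it suffices to prove (b) for the Betti table of a module $M$. Let $F$ be its minimal resolution. The strand of degree $T$ of $F\otimes_RC$ is a finite complex of vector spaces. Its homology is that of the same strand of $M\otimes_RC$, so it vanishes in positions greater than $n-1$. Filter this strand by the degree $j$ of the generators of $F$. By minimality, only the differential of $C$ survives on the graded pieces. Cancel the contractible summands of these pieces, and shift positions by $n-1$. We obtain a complex $P$, exact in positions $p\geq1$, with
\[P_p=\bigoplus_{i-\nu(j)=p}\sk^{\beta_{i,j}(M)|f(j)|},\]
whose differential strictly decreases $j$.

Let $f(j)\neq0$ and $p=i-\nu(j)$. The condition $j\leq\delta_i$ means $p\geq0$ if $j\leq\delta_\tau$, it means $p\geq1$ if $j=\delta_\tau+1$, and it means $p\geq2$ for larger $j$. Using superscripts for bounds on $j$, we get
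\[\ell(\beta(M))=\dim P_0^{\leq\delta_\tau}-\dim P_1^{\leq\delta_\tau+1}+\sum_{p\geq2}(-1)^p\dim P_p.\]
The last sum is $\dim\ker(P_1\to P_0)$, and $P_1^{\leq\delta_\tau+1}$ maps into $P_0^{\leq\delta_\tau}$. Hence $\ell(\beta(M))\geq0$.
\end{proof}

The following lemma handles the part of a table which accounts for its Hilbert polynomial.

\begin{lemma}\label{lem:finite}
Let $\sigma+b\in\mathcal C$, where $\sigma\preceq\delta$ and $b\succeq\delta$ for some $\delta$. Suppose that $H_\sigma$ is a Laurent polynomial, and that $b$ is non-negative and vanishes in columns $i\geq d$. Then $b$ is a non-negative combination of Herzog-K\"uhl tables of length less than $d$.
\end{lemma}
\begin{proof}
We maintain a sequence $\delta_0<\cdots<\delta_p$ and a decomposition $b=\sigma'+b'$, where $\sigma'$ is a non-negative combination of Herzog-K\"uhl tables of length at least $p$. We require that $(\sigma+\sigma')_{i,j}=0$ for $i\leq p$, $j>\delta_i$, and that $b'\geq0$ is supported in the range $i\leq p$, $j\geq\delta_i$. Start with $p=d-1$ and $\sigma'=0$.

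If column $p$ of $b'$ is zero, decrease $p$. Otherwise, move the largest possible multiple of the Herzog-K\"uhl table of $(\delta_0,\ldots,\delta_p)$ from $b'$ to $\sigma'$. Take the largest $\tau\le p$ with $b'_{\tau,\delta_\tau}=0$, and increase $\delta_\tau$ by one. This process ends with $b'=0$, provided that the sequence stays strictly increasing. So it suffices to show that $\tau<p$, $\delta_{\tau+1}=\delta_\tau+1$ and $b'_{\tau,\delta_\tau}=0$ together imply $b'_{\tau+1,\delta_{\tau+1}}=0$.

For $N\gg0$, apply Proposition \ref{prop:ineq} to $(\delta_0,\ldots,\delta_p,N+p+1,N+p+2,\ldots)$. This is allowed, since $\lambda^{(\tau)}$ has $p<d$ parts. The resulting functional vanishes on $\sigma$, so its function $f_N$ satisfies
\begin{equation}\label{eq:limit}
(-1)^\tau f_N(\delta_{\tau+1})\,b'_{\tau+1,\delta_{\tau+1}}\leq\sum_{i,j}(-1)^i\sigma'_{i,j}f_N(j).
\end{equation}
As $f_N(j)=0$ for $j>N+p$, only the terms with $N<t\leq N+p$ occur in $f_N$. For $j<N$, we may thus regard $f_N$ as a polynomial in the span of the $h(t-j)$, $N<t\leq N+p$, where $h$ is the Hilbert polynomial of $R$.

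Substitute $j=Ny$. Taking successive differences in $t$ shows that this span converges, as $N\to\infty$, to the span of $(1-y)^{d-1},\ldots,(1-y)^{d-p}$. The limit contains no nonzero multiple of $y^p$. So all coefficients of $f_N(Ny)$ are bounded by a constant times the largest of its first $p$ coefficients, in absolute value. Scale $f_N(j)$ by a positive number so that its largest coefficient has absolute value one. Then its coefficients in degrees at least $p$ are $O(1/N)$, and a subsequence converges to a nonzero polynomial $f$ of degree less than $p$. It vanishes at the $p-1$ points $\delta_i$, $i\neq\tau,\tau+1$, so $(-1)^\tau f(\delta_{\tau+1})>0$. The right side of \eqref{eq:limit} tends to zero by \ref{sub:tables}(c). Hence $b'_{\tau+1,\delta_{\tau+1}}=0$.
\end{proof}

\begin{prop}\label{prop:greedy}
Every $\beta\in\mathcal C$ can be written as $\beta=\sum_{k=1}^nt_k\pi^{\kappa_k}_{\delta^k}+b$, where $t_k>0$, the sequences $\delta^1\leq\cdots\leq\delta^n$ are admissible, and $b$ is a non-negative combination of Herzog-K\"uhl tables of length less than $d$. Put $r_k=r(\delta^k)$, and let $\sigma_k$ be the sum of the first $k$ terms. We can arrange that:
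\begin{enumerate}[{\rm a)}]
\item $\beta-\sigma_{k-1}\succeq\delta^k$, and $r_k+\kappa_k$ is weakly increasing in $k$.
\item If $\kappa_k=1$, then $x_{r_k}(\beta-\sigma_{k-1})=0$.
\item If $\beta$ has rational entries, then $t_k\in\BQ(\xi)$.
\end{enumerate}
In particular, $\mathcal C=\mathcal P$.
\end{prop}
\begin{proof}
A \emph{state} consists of an admissible $\delta$, a number $\kappa\in\{0,1\}$, and a decomposition $\beta=\sigma+b$ into non-negative tables with recurrent rows, such that
\[\sigma\preceq\delta,\qquad b\succeq\delta,\qquad\deg H_\sigma\leq r+\kappa,\qquad\text{and}\quad x_r(b)=0\ \text{ if }\kappa=1.\]
Write $b_i=b_{i,\delta_i}$. Start with $\sigma=0$, $\kappa=0$ and $\delta_i=i+r$ for some $r\ll0$. Each step first moves the largest possible multiple of $\pi^\kappa_\delta$ from $b$ to $\sigma$, which gives another state. It then continues as follows.

\begin{enumerate}[{\rm i)}]
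\item If $\kappa=0$ and $x_r(b)=0$, set $\kappa=1$.
\item Otherwise there is a $\tau$ with $b_\tau=0<(\pi^\kappa_\delta)_{\tau,\delta_\tau}$. Indeed, the ratios of the entries of $b$ to the nonzero entries of $\pi^\kappa_\delta$ have infimum zero. For $\kappa=0$ they have a positive limit, and for $\kappa=1$ they take finitely many values. Increase by one every $\delta_i$ with $i\geq\tau$ and $\lambda_i=\lambda_\tau$. If $\lambda_\tau=0$, so that $r$ increases by one, set $\kappa=0$.
\end{enumerate}

To justify (ii), we prove the following for the states which occur.

{\it Claim:} Let $\lambda_\tau=\lambda_{\tau+1}$ and $b_\tau=0$. If $\kappa=\lambda_d=1$, assume also that $\lambda_\tau>0$. Then $b_{\tau+1}=0$.

If $\kappa=0$, apply Proposition \ref{prop:ineq} to $\delta$. We have $\ell(\sigma)=0$, so $0\leq\ell(b)=-|f(\delta_{\tau+1})|\,b_{\tau+1}$.

Next let $\kappa=1$, and suppose that $\tau\leq d$ or $\lambda_d=0$. For $m\gg0$, apply Proposition \ref{prop:ineq} to the sequence obtained from $\delta$ by adding one to every $\delta_i$ with $i\geq m$. This is allowed, because the $(d+1)^{st}$ part of the relevant partition is $\lambda_{d+1}+1$ if $\tau\leq d$, and $\lambda_d+2$ otherwise. The resulting $\ell$ vanishes on $\sigma$ and on $\pi=\pi^0_\delta$. After positive scaling, it is given on tables $b\succeq\delta$ by $\ell(b)=\alpha b_\tau-b_{\tau+1}+\alpha'b_m$, with $\alpha\geq0$. From $\ell(\pi)=0$ we get $\alpha'\leq\pi_{\tau+1}/\pi_m$. Hence $b_{\tau+1}\leq\pi_{\tau+1}b_m/\pi_m$. This tends to zero as $m\to\infty$, since $x_r(b)=0<x_r(\pi)$.

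In the remaining case, $\kappa=1$, $\tau>d$ and $\lambda_d=\lambda_\tau=\lambda_{\tau+1}=1$. Go back to the most recent application of (i). Since then the $\lambda_i$ have only decreased, so by admissibility these three numbers have not changed. By Lemma \ref{lem:tables}(a), the tables subtracted since then vanish in columns $i>d$. So $b_\tau$ and $b_{\tau+1}$ have not changed either, and the case $\kappa=0$ proves the claim.

Now consider (ii). If $\kappa=\lambda_d=1$, then $\tau\leq d$ and so $\lambda_\tau>0$. Thus the claim shows that $b_i=0$ for every $i$ at which $\delta$ is increased. If $\lambda_\tau=0$, it follows that $x_r(b)=0$. In that case we had $\kappa=1$ and $\lambda_d=0$, so the new sequence is admissible and $r+\kappa$ is unchanged. Hence (ii) produces a state.

While $r$ is fixed, (i) occurs at most once, and (ii) decreases $\sum_i\lambda_i$. So after finitely many steps, all rows of $\beta$ with index at least $r-1$ are zero. By admissibility, $b$ then vanishes in columns $i\geq d$, and Lemma \ref{lem:finite} applies. Discarding the steps with coefficient zero gives the decomposition, with (a) and (b). Each $t_k$ is a ratio of entries or of values of $x_{r_k}$, which gives (c).
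\end{proof}

If $g<c-1$ and $\lambda_d=0$, no positive multiple of $\pi^1_\delta$ is a Betti table, since its entries eventually have ratio $\eta<1$. The next proof moves these tables into the pure cone.

\begin{prop}\label{prop:rational}
Every $\beta\in\mathcal C$ with rational entries is a non-negative rational combination of Betti tables of pure Cohen-Macaulay modules.
\end{prop}
\begin{proof}
A rational linear system in finitely many unknowns with a non-negative real solution has a non-negative rational one. So it suffices to show that $\beta$ lies in the real cone $\mathcal C'$ spanned by such Betti tables. By \ref{sub:tables}(c) and Theorem \ref{thm:pure}, $\mathcal C'$ contains the Herzog-K\"uhl tables of length at most $d$, and all tables $a\pi^0_\delta+a'\pi^1_\delta$ with $a>0$ and $a'\geq0$. If $g=c-1$, it also contains $\pi_\delta^1$, and we are done by Proposition \ref{prop:greedy}.

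Let $g<c-1$, and use the notation of Proposition \ref{prop:greedy}. We must show that $\sigma_n\in\mathcal C'$. Write $V_k=V^{\kappa_k}_{\delta^k}$. Let a bar denote conjugation in $\BQ(\xi)$, and put $\Delta_k=\sigma_k-\bar\sigma_k$. Since $\beta$ is rational, $\Delta_k$ vanishes in every position where $\sigma_k$ or $\beta-\sigma_k$ does. For $1\le k<n$, it is therefore supported on both $\delta^k$ and $\delta^{k+1}$. Conjugation preserves the bound $\deg H_{\sigma_k}\leq r_k+\kappa_k$. Hence $\Delta_k\in V_k\cap V_{k+1}$.

Call $k$ \emph{critical} if $\kappa_k=1$ and row $r_k$ of $\beta-\sigma_{k-1}$ is not eventually zero. By Proposition \ref{prop:greedy}(b), this row is then eventually $y\eta^i$ with $y\neq0$. So row $r_k$ of $\Delta_{k-1}$ is eventually $\bar y\xi^i-y\eta^i$, and $x_{r_k}(\Delta_{k-1})\neq0$. In particular $k>1$ and $r_{k-1}=r_k$. Put $\Theta_k=\Delta_{k-1}/x_{r_k}(\Delta_{k-1})$ for critical $k$, and $\Theta_k=0$ for all other $k$. Choose small numbers $u_1>u_2>\cdots>u_{n+1}>0$, and set
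\[\omega_k=t_k\pi^{\kappa_k}_{\delta^k}+u_k\Theta_k-u_{k+1}\Theta_{k+1}\in V_k.\]
Then $\sum_k\omega_k=\sigma_n$, and we check that each $\omega_k$ lies in $\mathcal C'$.

If $\kappa_k=0$, then $\omega_k$ is a positive multiple of $\pi^0_{\delta^k}$, as the $u_k$ are small. If $k$ is critical, write $\omega_k=a\pi^0_{\delta^k}+a'\pi^1_{\delta^k}$. Then $a'>0$ for the same reason, and $a>0$ because $x_{r_k}(\omega_k)\geq u_k-u_{k+1}>0$. Finally, suppose that $\kappa_k=1$ and $k$ is not critical. Then $k+1$ is not critical either, since otherwise $r_{k+1}=r_k$ and row $r_k$ of $\beta-\sigma_k\leq\beta-\sigma_{k-1}$ would not be eventually zero. So $\omega_k=t_k\pi^1_{\delta^k}$. This table has finitely many nonzero entries, so it is a multiple of a Herzog-K\"uhl table by Lemma \ref{lem:tables}(a).
\end{proof}

\begin{thm}\label{thm:criterion}
Let $R$ be a Cohen-Macaulay Koszul algebra with $h$-polynomial $1+cz+gz^2$, where $1\leq g\leq c-1$, which satisfies {\rm (C)}. Then the following are equivalent:
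\begin{enumerate}[{\rm i)}]
\item $R$ has the normalized matching property.
\item $\Bc$ is the set of tables in $\mathcal P$ with rational entries.
\item $\Bc=\Bp$, and there are modules generated in degree zero whose linear strands are finite and arbitrarily long.
\end{enumerate}
If these hold, $\Bc$ is spanned by the Betti tables of pure Cohen-Macaulay modules.
\end{thm}
\begin{proof}
By Propositions \ref{prop:greedy} and \ref{prop:rational} and Lemma \ref{lem:generic}, (i) implies all the other statements.

For the converses, it suffices to find, for each $j\geq1$, a nonzero short module with $\beta_{j,j}=\beta_{j-1,j}=0$. Indeed, its map $\phi_j:E_{j-1}^{a'}\to E_j^a$ is bijective, and embeds $U^{a'}$ in $(E_1U)^a$ for each $U\subset E_{j-1}$.

If (ii) holds, take a module whose Betti table is a positive multiple of $\pi^0_\delta$, where $\delta$ lists $\BN\setminus\{j\}$.

If (iii) holds, a twist of a suitable syzygy module is a module $N$ in degrees $\geq0$ whose row $0$ ends in column $j-1$. By \ref{sub:koszul}(a), the short module $N/N_{\geq2}$ has the same row $0$. Decompose its Betti table into Betti tables of pure modules. These modules are short, as one sees from their Hilbert series. One of them has $\beta_{j-1,j-1}\neq0=\beta_{j,j}$, and purity gives $\beta_{j-1,j}=0$.
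\end{proof}

We now drop the standing assumptions on $R$ and state the main result.

\begin{thm}\label{thm:main}
Let $R$ be one of the following:
\begin{enumerate}[{\rm a)}]
\item the coordinate ring of $D$ points in linearly general position in $\BP^c$, where $c+2\leq D\leq2c$;
\item the coordinate ring of a nondegenerate irreducible arithmetically Cohen-Macaulay projective variety of codimension $c$ and degree $D$, where $c+2\leq D\leq2c$;
\item a standard graded Gorenstein algebra with $h$-polynomial $1+cz+z^2$, where $c\geq2$.
\end{enumerate}
Then the Betti table of every nonzero finitely generated graded $R$-module is a positive rational combination of Betti tables of pure Cohen-Macaulay modules. Moreover, $\Bc=\Bp$ is the set of tables in $\mathcal P$ with rational entries, and so it depends only on $H_R$.
\end{thm}
\begin{proof}
We check the hypotheses and condition (i) of Theorem \ref{thm:criterion}. Case (a) is Proposition \ref{prop:points}. In case (b), the general position theorem \cite[p.~109]{ACGH} shows that the quotient of $R$ by a general regular sequence of $\dim R-1$ linear forms is as in (a). So $R$ is Koszul by \cite{BF85}, and Lemma \ref{lem:section} applies. In case (c), an Artinian reduction of $R$ is Koszul (see \cite{AIS08}), hence so is $R$, and Proposition \ref{prop:gor} applies.
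\end{proof}

\begin{example}
Let $X$ be a smooth projective curve of genus $g\geq1$. A complete linear series of degree $D\geq2g+1$ embeds $X$ as an arithmetically Cohen-Macaulay curve of codimension $c=D-g-1$, by Castelnuovo's theorem. So Theorem \ref{thm:main} applies whenever $D\geq2g+2$.

This bound is sharp for every $X$. The embedding by $K_X+p_1+p_2+p_3$ has degree $2g+1$ and a trisecant line. Its coordinate ring is not Koszul, so $\Bc\neq\Bp$ by \cite[Theorem 3.3]{AJK26}.
\end{example}

Generic sets of up to $1+c+c^2/4$ points in $\BP^c$ have Koszul coordinate rings \cite{CTV01}. The last theorem shows that the equality of cones stops at $2c$ points all the same.

\begin{thm}\label{thm:sharp}
Let $R$ be the coordinate ring of $D\geq c+1$ general points of $\BP^c$. Then $\Bc=\Bp$ if and only if $D\leq2c$.
\end{thm}
\begin{proof}
For $D=c+1$ the equality is \cite[Theorem 4.3]{AK20}, and for $c+2\leq D\leq2c$ it is Theorem \ref{thm:main}. Let $D\geq2c+1$, and suppose that the cones are equal. Then $R$ is Koszul \cite[Theorem 3.3]{AJK26}, so the points lie on a quadric. Thus $D<\binom{c+2}2$, and the $h$-polynomial is $1+cz+gz^2$ with $g\geq c$.

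For a quadratic form $Q$ in $X_0,\ldots,X_c$, let $\theta_Q$ be the operator on $\bigwedge(\sk^{c+1})\otimes\sk[X_0,\ldots,X_c]$ given by contraction with $(X_a)$ plus exterior multiplication by $\frac12(\partial Q/\partial X_a)$. It is a square matrix of linear forms of size $n=2^{c+1}$, and $\theta_Q^2=Q$. Consider pairs consisting of $D$ points which span $\BP^c$ and impose independent conditions on quadrics, and a form $Q$ vanishing on them. These pairs form an irreducible variety, on which the exactness of
\begin{equation}\label{eq:clifford}
0\to R_0^n\xrightarrow{\theta_Q}R_1^n\xrightarrow{\theta_Q}R_2^n
\end{equation}
is an open condition.

This open set is nonempty. Take $Q=X_0X_1$ and $c$ general points on each of its two hyperplanes. Add points of this quadric, each imposing a new condition on quadrics, until there are $D$ in all. The coefficients of $\theta_Q$ define a module over the Clifford algebra of $Q$, which has a single simple module. So $\theta_Q$ is conjugate to a block triangular matrix with diagonal blocks $\left(\begin{smallmatrix}0&X_0\\X_1&0\end{smallmatrix}\right)$. The linear forms which annihilate $X_0$ in $R$ are the multiples of $X_1$, and vice versa. Hence \eqref{eq:clifford} is exact.

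Thus for general points there is a $Q$ making \eqref{eq:clifford} exact, and row $0$ of $\beta(\coker\theta_Q)$ is $(n,n,n,\ldots)$. A decomposition of this table into pure ones must involve a module with an infinite linear resolution and bounded Betti numbers. The Poincar\'e series $P(z)$ of that module converges for $|z|<1$ and tends to infinity as $z\to1^-$. But $(1-cz+gz^2)P(z)$ is a polynomial by linearity, and $1-c+g\neq0$. This is a contradiction.
\end{proof}

Our methods use characteristic zero, and Theorem \ref{thm:criterion} falls short of a full classification for $h$-polynomials of degree two. A positive answer to the following question would complete it, apart from the role of (C) when $g=c-1$.

\begin{question}
Let $R$ be Cohen-Macaulay with $h$-polynomial $1+cz+gz^2$, where $c\geq2$ and $g\geq1$. If $\Bc=\Bp$, must we have $g\leq c-1$, and must $R$ have the normalized matching property?
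\end{question}

\end{document}
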